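\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\fin}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\pkE}{{\cal P}(^k\!E)}
\newcommand{\sptp}{\widehat{\Delta}}
\newcommand{\Gr}{{\cal G}r}
\newcommand{\co}{\operatorname{co}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title{An elementary proof that the polynomial Grothendieck property
forces reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a Banach space and $k>1$. A theorem of Gonz\'alez and Guti\'errez
says that all $k$-homogeneous polynomials from $E$ to $c_0$ are weakly compact
exactly when the space $\pkE$ is reflexive. We give a short proof from textbook
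facts. Its main step is a recursion in which functionals are averaged in pairs,
and the parallelogram law controls their differences. This replaces Rosenthal's
$\ell_1$ theorem, the construction of a copy of $\ell_1$ in $E$, and the
passage to a Hilbertian quotient. Series expansions of symmetric tensors are
not needed either.
\end{abstract}

In what follows, $E$ and $F$ are real or complex Banach spaces, $B_E$ is the
closed unit ball of $E$, and $E^*$ is its dual. We write $E\in\Gr$ when $E$ has
the {\it Grothendieck property,} that is, when $w^*$-convergent sequences in
$E^*$ converge weakly. The convex hull of a set $A$ is denoted by $\co A$.

Three spaces are attached to $E$ and a positive integer $k$:

(a) ${\cal P}(^k\!E,F)$, the continuous $k$-homogeneous polynomials $E\to F$
with the supremum norm on $B_E$, shortened to $\pkE$ for scalar values;

(b) ${\cal P}_{wco}(^k\!E,F)$, the {\it weakly compact\/} ones, for which the
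image of $B_E$ is relatively weakly compact;

(c) $\sptp^kE$, the closed span of the tensors $x\otimes\cdots\otimes x$ in the
$k$-fold projective tensor power of $E$. The pairing
$\langle x\otimes\cdots\otimes x,P\rangle=P(x)$ identifies its dual with $\pkE$
up to isomorphism.

Evaluation at $x\in E$ is a functional $\delta_x\in\pkE^*$. By the polarization
formula \cite[Theorem~1.10]{Mu}, a bounded sequence in $\pkE$ is uniformly
Lipschitz on bounded sets, and its pointwise limit, if it exists, belongs to
$\pkE$.

Besides the basic principles of functional analysis, we use two classical
theorems.

{\it Orlicz--Pettis theorem\/} \cite[Chapter~IV]{Di}. If all subseries of a
series $\sum u_n$ in a Banach space converge weakly, then the series converges
in norm. In particular, $\|u_n\|\to0$.

{\it \v Smulian's criterion\/} \cite[Theorem~V.6.2]{DS}. A Banach space $X$ is
reflexive if every decreasing sequence of nonempty closed convex sets
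$C_n\subseteq B_X$ has a common point. Choosing $u_n\in C_n$, one obtains the
form we need: $X$ is reflexive if for every $(u_n)\subset B_X$ there is a weakly
convergent sequence $(v_n)$ with $v_n\in\co\{u_i:i\ge n\}$.

Gonz\'alez and Guti\'errez \cite[Theorem~5]{GG} proved that, for $k>1$, the
equality ${\cal P}(^k\!E,c_0)={\cal P}_{wco}(^k\!E,c_0)$ is equivalent to the
reflexivity of $\pkE$. The hard part is to show that $E$ is reflexive. They
argue that a nonreflexive Grothendieck space has a copy of $\ell_1$ in its dual,
by Rosenthal's theorem; that it then contains $\ell_1$ itself, since it has no
quotient isomorphic to $c_0$; and that it therefore has $\ell_2$ as a quotient.
Each of these steps calls on a substantial theorem. They conclude by expanding
symmetric tensors in series and passing to a separable complemented subspace.

In \S1 we prove the theorem in full, with one direct construction
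(Lemma~\ref{average}) in place of those three steps. The construction draws on
ideas of Hagler and Johnson \cite{HJ} and of Behrends \cite{Be}. We keep from
\cite{GG} the plan of showing first that $E$ is reflexive, by taking $k$th
powers of functionals, and then projecting onto a separable subspace. In \S2 we
record two by-products and describe the relation to earlier work.

\subsection*{\S 1}

We start with a linear statement. Call $(h_j)\subset E^*$ a {\it Bessel
sequence\/} if
$$
\sum_{j=1}^\infty|h_j(x)|^2\le\|x\|^2\qquad(x\in E).
$$

\begin{Lemma}
\label{average}
Suppose that every Bessel sequence in $E^*$ is norm null. Then for every
$(f_n)\subset B_{E^*}$ there is a $w^*$-convergent sequence $(g_n)$ with
$g_n\in\co\{f_i:i\ge n\}$.
\end{Lemma}

\Proof
By recursion on $m\ge1$ we define functionals $f^m_n$ and $h^m_{n,j}$, for
$n\ge1$ and $1\le j<m$, such that
\begin{equation}
\label{energy}
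|f^m_n(x)|^2+\sum_{j<m}|h^m_{n,j}(x)|^2\le\|x\|^2\qquad(x\in E).
\end{equation}
Start with $f^1_n:=f_n$. Once stage $m$ is defined, let
$$
d_m:=\sup_{x\in B_E}\ \limsup_{p,q\to\infty}\ \re\,(f^m_p-f^m_q)(x)\in[0,2],
$$
and fix $x_m\in B_E$ at which the upper limit exceeds $d_m-1/m$. For each $n$,
choose $p,q\ge n$ with $\re\,(f^m_p-f^m_q)(x_m)\ge d_m-1/m$, and put
$$
f^{m+1}_n:=\frac{f^m_p+f^m_q}2,\qquad
h^{m+1}_{n,m}:=\frac{f^m_p-f^m_q}2,\qquad
h^{m+1}_{n,j}:=\frac{h^m_{p,j}+h^m_{q,j}}2\quad(j<m).
$$
Apply the parallelogram law to the first two functionals, and the convexity of
$|t|^2$ to the others. This shows that the left side of (\ref{energy}) for
$(m+1,n)$ is at most the mean of those for $(m,p)$ and $(m,q)$, so
(\ref{energy}) persists. We also have
\begin{equation}
\label{large}
2\re h^m_{n,j}(x_j)\ge d_j-1/j\qquad(j<m),
\end{equation}
because this holds for $m=j+1$ and is preserved by averaging.

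Fix a free ultrafilter on $\mathbb N$, and let $h_j$ be the $w^*$-limit of
$(h^m_{1,j})_{m>j}$ along it. By (\ref{energy}), $(h_j)$ is a Bessel sequence,
and by (\ref{large}), $d_j\le2\|h_j\|+1/j$. Hence $d_j\to0$.

Now take $g_n:=f^n_n$. By construction, $g_n\in\co\{f^m_i:i\ge n\}$ whenever
$m\le n$. For $m=1$ this is the required inclusion. For arbitrary $m$ it gives
$$
\limsup_{p,q\to\infty}\ \re\,(g_p-g_q)(x)\le d_m\qquad(x\in B_E).
$$
Since $d_m\to0$, the sequence $(\re g_n(x))$ converges for every $x\in E$. So
$(g_n)$ is $w^*$-convergent (in the complex case, use both $x$ and $ix$).
\fin

We shall work with the following condition on $E$:
\begin{quote}
$(G_k)$\quad every bounded, pointwise convergent sequence in $\pkE$ is weakly
convergent.
\end{quote}
The weak limit is necessarily the pointwise one.

\begin{Prop}
\label{Erefl}
If $E$ satisfies $(G_k)$ for some $k>1$, then $E$ is reflexive.
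\end{Prop}

\Proof
First, $E\in\Gr$. Indeed, let $(\phi_n)\subset E^*$ be $w^*$-null, and let
$z\in B_{E^{**}}$. Take a net $(x_\alpha)\subset B_E$ that is $w^*$-convergent
to $z$, and a $w^*$-cluster point $\Phi\in\pkE^*$ of $(\delta_{x_\alpha})$. The
powers $\phi_n^k$ are bounded and pointwise null, so $(G_k)$ yields
$z(\phi_n)^k=\Phi(\phi_n^k)\to0$.

Next, let $(h_j)$ be a Bessel sequence. Since $k\ge2$, we have
$\sum_j|h_j(x)|^k\le1$ on $B_E$. Thus the partial sums of any subseries of
$\sum_jh_j^k$ are bounded in $\pkE$ and converge pointwise, hence weakly. By the
Orlicz--Pettis theorem, $\|h_j\|^k=\|h_j^k\|\to0$.

So Lemma~\ref{average} applies, and the sequences $(g_n)$ it provides converge
weakly because $E\in\Gr$. By \v Smulian's criterion $E^*$ is reflexive, and
then so is $E$.
\fin

The next lemma is due to Lindenstrauss \cite{Li}. Its usual proof is short
enough to be given here.

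\begin{Lemma}
\label{proj}
If $E$ is reflexive and $D\subset E$ is countable, there is a projection $S$ on
$E$, with $\|S\|\le1$, whose range is separable and contains $D$.
\end{Lemma}

\Proof
Choose alternately increasing sequences of separable subspaces
$M_n\subseteq E$ and $Y_n\subseteq E^*$ such that $D\subseteq M_1$, $Y_n$ norms
$M_n$, and $M_{n+1}$ norms $Y_n$ (with constant one). The closures $M$ and $Y$
of their unions norm each other. Let $K:=\bigcap_{f\in Y}\ker f$. As $Y$ norms
$M$, we have $\|x\|\le\|x+y\|$ for $x\in M$ and $y\in K$. So the sum $M+K$ is
direct and closed, and its projection $S$ onto $M$ has norm at most one. If
$f\in E^*$ vanishes on $K$, it lies in the $w^*$-closure of $Y$, which is $Y$ by
reflexivity. If it vanishes on $M$ too, then $f=0$, as $M$ norms $Y$. Hence
$M+K=E$.
\fin

We can now prove the theorem of Gonz\'alez and Guti\'errez.

\begin{Th}
\label{main}
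For a Banach space $E$ and an integer $k>1$, these conditions are equivalent:

{\rm (a)} ${\cal P}(^k\!E,c_0)={\cal P}_{wco}(^k\!E,c_0)$;

{\rm (b)} $E$ satisfies $(G_k)$;

{\rm (c)} $\pkE$ is reflexive;

{\rm (d)} $\sptp^kE\in\Gr$.
\end{Th}

\Proof
(a) $\Ra$ (b) Subtracting the limit, it suffices to consider a bounded,
pointwise null sequence $(P_n)\subset\pkE$. By polarization, $Qx:=(P_nx)_n$
defines an element of ${\cal P}(^k\!E,c_0)$. So the weak closure $W$ of
$Q(B_E)$ is weakly compact. The coordinate functionals of $c_0$ form a bounded,
pointwise null sequence in $C(W)$, which is weakly null by the Riesz
representation and dominated convergence theorems. The operator
$C(W)\to\ell_\infty(B_E)$, $u\mapsto u\circ Q$, carries this sequence to
$(P_n)$. Since $\pkE$ is a subspace of $\ell_\infty(B_E)$, the sequence $(P_n)$
is weakly null in $\pkE$.

(b) $\Ra$ (c) Let $(P_n)$ be a sequence in the unit ball of $\pkE$, with closed
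linear span $Z$. As $Z$ is separable, there is a countable set $D\subset B_E$
such that $\|P\|=\sup_{x\in D}|P(x)|$ for all $P\in Z$. By
Proposition~\ref{Erefl}, we may take a projection $S$ as in Lemma~\ref{proj}.
Then $JP:=P\circ S$ defines a linear isometry $J$ from $Z$ into $\pkE$.

The $P_n$ are uniformly Lipschitz on bounded sets and $S(E)$ is separable, so a
diagonal subsequence $(P_{n_i})$ converges at every point of $S(E)$. This means
that $(JP_{n_i})$ converges pointwise on $E$, hence weakly by (b). Its limit
lies in the closed subspace $J(Z)$. Applying $J^{-1}$, we see that $(P_{n_i})$
converges weakly. By \v Smulian's criterion, $\pkE$ is reflexive.

(c) $\Ra$ (a) Given $Q\in{\cal P}(^k\!E,c_0)$, let $L:\pkE^*\to\ell_\infty$ be
the adjoint of the operator $c_0^*\to\pkE$, $\psi\mapsto\psi\circ Q$. Then
$Qx=L\delta_x$, so $Q(B_E)$ is contained in the weakly compact set
$L(B_{\pkE^*})$. Since $c_0$ is weakly closed in $\ell_\infty$, $Q$ is weakly
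compact.

(b) $\Leftrightarrow$ (d) A sequence in $\pkE=(\sptp^kE)^*$ is $w^*$-convergent
exactly when it is bounded and pointwise convergent.
\fin

The implications (a) $\Ra$ (b) and (c) $\Ra$ (a) are routine. They also follow
from Ryan's polynomial version of Gantmacher's theorem
\cite[Proposition~2.1]{Ry}, which is the tool used in \cite{GG}.

\subsection*{\S 2}

The same argument gives the companion result \cite[Proposition~6]{GG} on the
projective tensor product of two spaces.

\begin{Cor}
If $E\widehat\otimes F\in\Gr$, then $E$ or $F$ is reflexive.
\end{Cor}

\Proof
Suppose neither is. Both spaces are complemented in $E\widehat\otimes F$, so
they have the Grothendieck property. By Lemma~\ref{average} and \v Smulian's
criterion, there are Bessel sequences $(h_j)\subset E^*$ and
$(h'_j)\subset F^*$ that are not norm null. After passing to subsequences, their
norms are bounded away from zero. By the Cauchy--Schwarz inequality, every
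subseries of $\sum_jh_j\otimes h'_j$ has bounded partial sums in
$(E\widehat\otimes F)^*$ and is $w^*$-convergent, hence weakly convergent. The
Orlicz--Pettis theorem gives $\|h_j\|\,\|h'_j\|\to0$, a contradiction.
\fin

\begin{Rem}
{\rm Any proof of Theorem~\ref{main} also proves the Josefson--Nissenzweig
theorem \cite[Chapter~XII]{Di}, which says that $E$ is finite dimensional if all
$w^*$-null sequences in $E^*$ are norm null.

Indeed, under this hypothesis let $(P_n)\subset{\cal P}(^2\!E)$ be bounded and
pointwise null, with symmetric bilinear forms $A_n$. Then
$\|A_n(x,\cdot)\|\to0$ for each $x\in E$. Hence, for any $(y_n)\subset B_E$, the
sequence $(A_n(\cdot,y_n))$ is $w^*$-null, so norm null, and $P_n(y_n)\to0$.
Thus $\|P_n\|\to0$, and $(G_2)$ holds. By the theorem, ${\cal P}(^2\!E)$ is
reflexive. So is $E^*$, which embeds in it through multiplication by a fixed
nonzero functional. Every bounded sequence in $E^*$ now has a weakly, hence
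norm, convergent subsequence, and $\dim E<\infty$.}
\end{Rem}

We end with the background of Lemma~\ref{average}. Its statement follows from
known results: a space containing $\ell_1$ has $\ell_2$ as a quotient, and
Bourgain \cite{Bo} proved that if $E$ does not contain $\ell_1$, then bounded
sequences in $E^*$ have $w^*$-convergent convex block subsequences. Stronger
consequences of the failure of this last property are obtained in \cite{HLO}
and \cite{Sc}. For Grothendieck spaces, the survey \cite{GK} reaches a copy of
$\ell_1$ by another route, which uses Rosenthal's theorem, a theorem of Hagler
and Johnson, and a factorization of operators.

What is offered here is the direct proof, and its ingredients have precedents.
Measuring a sequence of functionals by an upper limit over $B_E$, splitting it
dyadically and diagonalizing go back to Hagler and Johnson \cite{HJ}; see also
\cite{Mo}. Behrends \cite{Be} obtains square summable dyadic differences from
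the parallelogram law in his proof of the Josefson--Nissenzweig theorem, which
also uses Rosenthal's theorem and Banach limits. Averaging two measures that
disagree on a test function is a device of Krupski and Plebanek \cite{KP}.

The saving comes from aiming at a Bessel sequence instead of a copy of $\ell_1$.
To obtain $\ell_1$, the argument of \cite{HJ} first stabilizes the upper limit
over all block sequences, so that $x_m$ splits every branch of the tree. In
Lemma~\ref{average} it is enough that $x_m$ splits the branches on average, and
no stabilization is needed.

\end{document}
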